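# First-order polarization transition and collective modes of a one-dimensional quantum droplet with a potential barrier

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a balanced one-dimensional droplet mixture in a weak harmonic trap of frequency $\lambda$ with a central Gaussian barrier. Within the extended Gross–Pitaevskii theory, we prove that the ground state undergoes a single first-order transition as the atom number grows. Below a critical number it is almost fully polarized, and above that number it is exactly symmetric. The critical number diverges as $\lambda^{-2/3}$, with a coefficient that grows with the intercomponent attraction and saturates for strong barriers. Without a trap there is no ground state. We also obtain the low-lying density modes of the polarized droplet in closed form. At the transition, the lowest frequency drops from order $\lambda^{2/3}$ to below $\lambda$.

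## I. INTRODUCTION

Lee–Huang–Yang (LHY) fluctuations can bind a Bose mixture into a liquid droplet [2–4]. A large one-dimensional droplet has a flat top and two sharp edges [3,5], and its low-lying excitations are standing phonons [6]. Since the liquid is nearly incompressible, an external potential acts mainly by moving the edges or creating new ones.

Localized defects probe this behavior. Debnath *et al.* found exact states pinned to a delta well [7]. Bristy *et al.* found numerically that a barrier splits a weakly trapped droplet and that the split state can be unstable against symmetry breaking [8]. Localization in a double well [9] and symmetry restoration in coupled waveguides [10] have also been studied. Rigorous symmetry-breaking results are known for focusing nonlinearities, where asymmetry sets in at large mass or chemical potential [11,12].

The closest work is that of Kaur and Suthar [1]. They reported numerically that a droplet with a barrier changes from a polarized to an unpolarized state at a critical atom number $N_{\rm cr}$, with a discontinuity in the Bogoliubov spectrum. They did not obtain a formula for $N_{\rm cr}$ or for the frequencies.

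In this work we prove that a weakly trapped droplet has exactly one such transition, locate it, and determine the jump in the lowest mode. The energy estimates follow the sharp-interface method of Modica [13], which has also been applied to self-bound matter [14]. Isolating the soft modes of the edges is a standard device for interface problems [15]. The main additional ingredients are a proof of exact symmetry for all atom numbers above the threshold and an exact identity for the edge modes.

Section II introduces the model. Section III treats the ground state and its collective excitations, and Sec. IV concludes.

## II. THEORY

We set $\hbar=m=1$ and consider the mixture of Ref. [1], with $g_{11}=g_{22}=g$, $-g<g_{12}<0$, and $N/2$ atoms in each component. The coupled equations solved there derive from the energy

$$
\int\Big[\sum_i\tfrac12|\psi_i'|^2+V_{\rm ext}\,n+\tfrac{\delta g}{4}n^2+\tfrac{g-g_{12}}4(n_1-n_2)^2-b\,n^{3/2}\Big]dx. \tag{1}
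$$

Here $n_i=|\psi_i|^2$, $n=n_1+n_2$, $\delta g=g+g_{12}$, and

$$
V_{\rm ext}=\tfrac12\lambda^2x^2+V_0e^{-x^2/2\sigma^2},\qquad b=\tfrac{\sqrt2}{6\pi}\big[(g-g_{12})^{3/2}+(g+g_{12})^{3/2}\big],
$$

with $V_0>0$. As in Ref. [1], the LHY coefficient $b$ is evaluated at $n_1=n_2$. Since $\sum_i|\psi_i'|^2\ge|(\sqrt n)'|^2$, minimizers have $\psi_1=\psi_2=\sqrt{n/2}$ up to constant phases.

Define

$$
n_0=\Big(\frac{2b}{\delta g}\Big)^2,\quad \kappa^2=\frac{2b^2}{\delta g},\quad M=\frac{\kappa N}{n_0},\quad \epsilon=\frac{\lambda}{\kappa^2},\quad \beta=\epsilon^2M^3. \tag{2}
$$

We write $n=n_0u^2$, measure lengths in $1/\kappa$ and frequencies in $\kappa^2$, and subtract the bulk energy. A ground state then minimizes

$$
\mathcal E[u]=T[u]+\frac{\epsilon^2}2\int x^2u^2,\qquad T[u]=\int\Big[\tfrac12u'^2+F(u)+Wu^2\Big] \tag{3}
$$

over $u\ge0$ with $\int u^2=M$. Here $F(u)=\frac12u^2(1-u)^2$ and $W=\kappa^{-2}V_0e^{-x^2/2\kappa^2\sigma^2}$. We denote the minimum by $E(M)$ and put $V=W+\frac12\epsilon^2x^2$ and $w=\int W=\sqrt{2\pi}\,V_0\sigma/\kappa$.

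Throughout, $W$ is fixed, $C$ and $c$ are positive constants independent of $\epsilon$ and $M$, and $o(1)$ refers to $\epsilon\to0$. We write $a\asymp a'$ if $c\le a/a'\le C$.

For $\epsilon>0$, the usual compactness argument shows that ground states exist and form a compact set when $M$ ranges over a compact subset of $(0,\infty)$. They are positive, analytic, rapidly decaying solutions of

$$
u''=[\gamma(u)+2(V-\nu)]\,u,\qquad \gamma(u)=(1-u)(1-2u). \tag{4}
$$

The physical chemical potential is $\kappa^2(\nu-\frac12)$.

Several consequences of Eq. (4) will be needed. First,

$$
H:=\tfrac12u'^2-F(u)+(\nu-V)u^2=\int_x^\infty V'u^2,\qquad \int_{\mathbb R}V'u^2=0. \tag{5}
$$

The last identity expresses force balance. For $p=u'/u$, Eqs. (4) and (5) give

$$
p'=-2H/u^2-u(1-u). \tag{6}
$$

The dilation $u_\tau(x)=u(e^{-\tau}x)$ has mass $e^\tau M$. Since $xW'\le0$,

$$
\nu M=\frac{d}{d\tau}\mathcal E[u_\tau]\Big|_{\tau=0}\le3E. \tag{7}
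$$

At the maximum $U$ of $u$ we have $\gamma(U)\le2\nu$. This implies $\nu\ge-\frac1{16}$ and, by convexity, $\gamma(u)\le\max(1,2\nu)$. Hence

$$
U\le1+\sqrt{\max(\nu,0)},\qquad u''\le(\tfrac98+2V)\,u. \tag{8}
$$

If $y>0$ and $y''\le A^2y$ on $(x-1,x+1)$, the Riccati inequality $(y'/y)'\le A^2-(y'/y)^2$ gives $|y'(x)|\le A\coth A\;y(x)$. In particular,

$$
|p|\le C\quad\text{for }|x|\le1/\epsilon,\ \text{uniformly in }M. \tag{9}
$$

The Bogoliubov density modes satisfy $L_-L_+f=\omega^2f$, where

$$
L_-=-\tfrac12\partial_x^2+\tfrac12\gamma(u)+V-\nu,\qquad L_+=-\tfrac12\partial_x^2+\tfrac12F''(u)+V-\nu.
$$

We have $L_-u=0$, and minimality gives $L_+\ge0$ on $u^\perp$. Apart from the phase mode, the squared frequencies $\omega_1^2\le\omega_2^2\le\dots$ are the min–max values of $\langle f,L_+f\rangle/\langle f,L_-^{-1}f\rangle$ on $u^\perp$. Integrating $L_-$ explicitly turns this quotient into

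$$
\frac{2\langle f,L_+f\rangle}{\int\zeta_f^2/u^2},\qquad \zeta_f(x)=-2\int_{-\infty}^xuf. \tag{10}
$$

For spin modes, $L_+$ is replaced by $L_-+2u^2(g-g_{12})/\delta g\ge L_+$. Thus no spin mode other than the relative phase lies below $\omega_1$.

## III. RESULTS AND DISCUSSIONS

### A. Stationary properties

We first note that the trap is essential. For $\epsilon=0$, translating compactly supported trial states to infinity shows that the infimum of the energy equals its value without the barrier. Every state has $\int Wu^2>0$, so the infimum is never attained. The value $N_{\rm cr}=126$ reported at $\lambda=0$ in Ref. [1] therefore cannot be a ground-state threshold on the infinite line.

For $\epsilon>0$, the transition is controlled by the energy cost of placing the barrier inside an infinite liquid,

$$
D=\inf\{T[u]:\ u\ge0,\ u-1\in H^1(\mathbb R)\}.
$$

Let $\Phi(u)=\int_0^ut|1-t|\,dt$. Since $\frac12u'^2+F\ge|\Phi(u)'|$, each edge costs at least $\Phi(1)=\frac16$, and the kink $u'=u(1-u)$ attains this value. An admissible profile with infimum $a$ has $T\ge\frac13-2\Phi(a)+wa^2$. Minimizing over $a\in[0,1]$, and testing with $u=1$ or with two distant kinks, gives

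$$
\tfrac13\big[1-\max(1-w,0)^3\big]\le D\le\min\big(w,\tfrac13\big). \tag{11}
$$

Let $m_\pm$ be the masses on $\pm x>0$, and let $\mathcal I=(m_+-m_-)/M$ be the imbalance.

**Theorem 1.** *Fix $M_0>0$. For every sufficiently small $\epsilon>0$ there is a number $M_{\rm cr}>M_0$ with the following properties.*

1. *For $M_0\le M<M_{\rm cr}$, every ground state is polarized: $|\mathcal I|=1-o(1)$, uniformly in $M$.*
2. *For every $M>M_{\rm cr}$, every ground state is exactly even.*
3. *At $M=M_{\rm cr}$, ground states of both kinds exist.*
4. *As $\epsilon\to0$, $\epsilon^2M_{\rm cr}^3\to8D$. At the transition, $M_{\rm cr}\nu\to4D$ for the polarized states and $M_{\rm cr}\nu\to D$ for the even states.*

The cutoff $M_0$ excludes the linear limit $M\to0$, where the ground state is even.

*Proof.* By reflection we may assume $\mathcal I\ge0$. For $x\ge0$, write $u_R(x)=u(x)$, $u_L(x)=u(-x)$, and $\rho=u_R^2-u_L^2$.

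**Step 1: ordering, and large $\beta$.** Suppose $u_R(x_0)=u_L(x_0)$ for some $x_0>0$. Reflecting $u$ on $[-x_0,x_0]$ produces another ground state that agrees with $u$ outside this interval. Uniqueness for Eq. (4) then forces $u$ to be even. Thus either $u$ is even, or $\rho>0$ for all $x>0$.

Put $Y=1+(\epsilon M)^{2/3}$. For $M\ge1$, a bump of height $\sqrt Y$ and width $M/Y$ gives $E\le CMY$. Equations (7) and (8) then yield

$$
\nu\le CY,\qquad U^2\le CY. \tag{12}
$$

Since $0\le\rho\le U^2$, the center of mass $\bar x$ satisfies $M\bar x=\int_0^\infty x\rho\ge(M\mathcal I)^2/(2U^2)$. Centering the state saves trap energy $\frac12\epsilon^2M\bar x^2$ and costs at most $wU^2$. Minimality therefore requires

$$
\mathcal I^4\le8wU^6/\beta\le C(\beta^{-1}+M^{-1}). \tag{13}
$$

In particular, $\mathcal I\to0$ if $\beta\to\infty$.

**Step 2: bounded $\beta$.** Let $\epsilon\to0$, $M\to\infty$, and $\beta\to\beta_*<\infty$.

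Consider any profiles with bounded $T$. They are uniformly bounded, because $T$ controls the variation of $\Phi(u)$. The set $\{|u-1|>\eta\}$ carries mass at most $2T/\eta^2$. A half-line with diverging mass therefore contains points tending to infinity at which $u\to1$. Consequently,

$$
T\ge\tfrac13-o(1),\qquad\text{and}\qquad T\ge\tfrac13+D-o(1)\ \text{ if both }m_\pm\to\infty. \tag{14}
$$

For the second bound, choose one such point on each side. Each outer part costs at least $\frac16-o(1)$. The inner part can be continued to the value $1$ at cost $o(1)$, which makes it admissible for $D$.

We use two trial states. One is a plateau between two kinks, starting at $x=\sqrt M$. The other is a centered plateau containing a nearly optimal profile for $D$. They give

$$
E\le\tfrac13+\min\big(\beta/6,\ D+\beta/24\big)+o(1). \tag{15}
$$

Equations (7) and (8) now give $U\le1+o(1)$. At given $m_\pm$ and $U$, the trap energy is smallest when the mass is packed next to the origin. Hence

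$$
\frac{\epsilon^2}2\int x^2u^2\ge\frac{\epsilon^2(m_+^3+m_-^3)}{6U^4}\ge\frac\beta{24}(1+3\mathcal I^2)-o(1). \tag{16}
$$

Comparing Eqs. (14)–(16) leaves two possibilities along subsequences.

- **(P)** $m_-$ is bounded. Then $\mathcal I\to1$, $\beta_*\le8D$, $T\to\frac13$, and the trap energy tends to $\beta_*/6$.
- **(S)** Both masses diverge. Then $\beta_*\ge8D$, $\mathcal I\to0$, $T\to\frac13+D$, and the trap energy tends to $\beta_*/24$.

In either case Eq. (14) applies to $u_\tau$, so $T[u_\tau]\ge T[u]-o(1)$ for each fixed $\tau$. The second $\tau$ derivative is bounded for $|\tau|\le1$, so the first derivative at zero tends to zero. The trap energy scales as $e^{3\tau}$, and Eq. (7) gives

$$
M\nu\to\beta_*/2\ \text{ in (P)},\qquad M\nu\to\beta_*/8\ \text{ in (S)}. \tag{17}
$$

It remains to treat $M\to M_*\in[M_0,\infty)$. Let $e(m)$ be the infimum at mass $m$ without any potential. A wide, low bump shows that $e(m)<m/2$. The kinetic energy of a minimizing sequence therefore stays away from zero, since otherwise $\sup u\to0$ and the energy would tend to $m/2$. Dilation then shows that $e(m)/m$ is strictly decreasing.

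Trial states placed far from the barrier give $E\to e(M_*)$. Thus $\int Wu^2\to0$, and the $H^1$ bound gives $u(0)\to0$. Cutting at the origin yields $e(M_*)\ge e(m_+)+e(m_-)$ for the limiting masses. One of these must vanish, so again $\mathcal I\to1$.

**Step 3: exact symmetry.** Fix $\beta_0>0$. We show that, for small $\epsilon$, no ground state has $\beta\ge\beta_0$ and $0<\mathcal I\le\frac12$. Suppose that one does, and put

$$
v=u_R-u_L>0,\quad \theta=\ln(u_R/u_L),\quad \ell=\epsilon^{-1/3},\quad \mathcal L=\ln(1/\epsilon).
$$

On $x>0$, $V'$ changes sign once, at a point $x_V\asymp\sqrt{\mathcal L}$. Moreover, $V'\ge\epsilon^2x/2$ for $x\ge x_V+1$. Force balance reads

$$
\int_0^{x_V}|V'|\rho=\int_{x_V}^\infty V'\rho. \tag{18}
$$

We will contradict this identity. Let $H_R$ and $H_L$ denote the function (5) for $u_R$ and $u_L$.

Since $m_-\ge M/4$ and $u^2\le CY$, the profile $u_L$ has mass at least $M/8$ beyond the distance $cM/Y$. This distance is at least of order $\epsilon^{-2/3}\gg\ell$. Equations (5), (9), and (12) give

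$$
H_L\ge c\,\epsilon^2M^2/Y\ \text{ on }[x_V,4\ell],\qquad H_L\le CYu_L^2\ \text{ on }[0,4\ell]. \tag{19}
$$

Equation (4) also implies

$$
(u_Ru_L\theta')'=u_Ru_Lv\,(2u_R+2u_L-3).
$$

Call an interval *bulk* if $u_L\ge\frac45$ and $u_L^2\asymp Y$ on it. On such an interval $\rho\asymp Y\theta$. The variable $t$ defined by $dt=Y\,dx/(u_Ru_L)$ has $dt/dx\asymp1$, and $\theta_{tt}\ge c\theta$. Thus $\theta$ is convex in $t$, and within a bulk interval

$$
\theta(x')\ge\tfrac12e^{c|x'-x|}\theta(x)\quad\text{whenever }(x'-x)\theta'(x)\ge0. \tag{20}
$$

*Case A: $Y\ge Y_*$, with $Y_*$ a large constant.* We have $\epsilon^2M^2=(Y-1)^3$, while $H_L$ changes by at most $W(0)U^2\le CY$ on $[0,x_V]$. For large $Y_*$, Eq. (19) gives $H_L\ge cY^2$ and $u_L^2\ge cY$ on $[0,4\ell]$. This whole interval is therefore bulk.

Since $\theta(0)=0$, the function $\theta$ is increasing on it. The left side of Eq. (18) is at most $CY\theta(x_V)$. By Eq. (20), the right side is at least $c\epsilon^2e^{c\ell}Y\theta(x_V)$. This is a contradiction.

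*Case B: $Y\le Y_*$.* Now $U$ and $\nu$ are bounded. On $[x_V,4\ell]$, Eq. (19) gives $H_L\ge c\epsilon^{2/3}$ and $u_L\ge c\epsilon^{1/3}$.

We first locate a bulk interval. Let $p=u_L'/u_L$. Wherever $u_L\le\frac45$ in $[x_V,4\ell]$, Eq. (6) gives

$$
-p'\ge2H_L/u_L^2+u_L/5\ge cH_L^{1/3}\ge c\epsilon^{2/9}.
$$

By Eq. (9), any such interval has length $O(\epsilon^{-2/9})\ll\ell$. Equation (6) also excludes local minima with $u_L\le1$ beyond $x_V$. Hence $[\ell_1,3\ell]$ is bulk, where $\ell_1$ is the first point of $[x_V,\infty)$ with $u_L\ge\frac45$.

On $[x_V,\ell_1)$ we have $p>0$, and Eq. (6) gives $d(p^2)/du_L\le-2(1-u_L)$. Integrating back from $\ell_1$ gives $p^2\ge(1-u_L)^2-\frac1{25}$. For fixed $\delta\le\frac15$, the part of this interval where $u_L\ge\delta$ thus has bounded length, and $p\ge\frac34$ on the rest. Therefore

$$
\ell_1\le x_V+\tfrac43\ln\frac1{u_L(x_V)}+C\le\big(\tfrac49+o(1)\big)\mathcal L.
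$$

Next we compare $v$ at the barrier and at $\ell_1$. It satisfies $v''=Qv$, with

$$
Q=u_R''/u_R+u_L(2u_R+2u_L-3)\le\tfrac98+2V+Cu_L.
$$

The Riccati bound gives $|v'|\le Cv$ on $[1,4\ell]$. For small $\delta$, we also have $Q\le4$ on the part of $[x_V,\ell_1]$ where $u_L\le\delta$, so $v$ grows there at most as $Ce^{2(x-x_V)}$. It follows that

$$
\max_{[1,\ell_1]}v\le Ce^{Cx_V+2\ell_1}v(1)\le\epsilon^{-1}v(1). \tag{21}
$$

Equation (9) gives $u(1)\ge c\epsilon^{1/3}e^{-Cx_V}$. Since $|V'|\ge c$ on $[1,2]$,

$$
\int_0^{x_V}|V'|\rho\ge c\,u(1)v(1)\ge\epsilon^{1/2}v(1). \tag{22}
$$

Finally, the definition of $H$ and the bound $|v'|\le Cv$ give

$$
\int_{2\ell}^\infty V'\rho=H_R(2\ell)-H_L(2\ell)\le Cv(2\ell). \tag{23}
$$

If $\theta'(2\ell)\ge0$, Eq. (20) makes the left side at least $c\epsilon^2e^{c\ell}v(2\ell)$, which is impossible. So $\theta'(2\ell)<0$, and by convexity $\theta$ decreases on $[\ell_1,2\ell]$. Equation (20) then gives $v(x)\le Ce^{-c(x-\ell_1)}v(\ell_1)$ there. Combining this with Eqs. (21) and (23), and using $V'\le\epsilon^2x$, we find

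$$
\int_{x_V}^\infty V'\rho\le C\big(\epsilon^2\mathcal L^2+e^{-c\ell}\big)\max_{[1,\ell_1]}v\le C\epsilon\mathcal L^2v(1).
$$

Together with Eq. (22), this contradicts Eq. (18).

**Step 4: there is only one transition.** Steps 1–3 show that, for small $\epsilon$, every ground state with $M\ge M_0$ is of one of two kinds. Either it is polarized and $\beta\le8D+o(1)$, or it is even and $\beta\ge8D-o(1)$. By compactness, the sets of masses admitting each kind are closed.

Suppose that, along a sequence $\epsilon\to0$, an even ground state exists at $M_1$ and a polarized one at $M_2>M_1$. Both values of $\beta$ then tend to $8D$, so $\tau=\ln(M_2/M_1)\to0$. Dilating each state to the mass of the other gives

$$
E(M_2)-E(M_1)\le\tau M_1\nu_1+C\tau^2,\qquad E(M_1)-E(M_2)\le-\tau M_2\nu_2+C\tau^2.
$$

Hence $M_2\nu_2-M_1\nu_1\le2C\tau\to0$. By Eq. (17), this difference tends to $3D>0$, a contradiction.

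The two closed sets are therefore intervals that meet at a single point $M_{\rm cr}$. The limits in item 4 follow from Step 2 and Eq. (17). ∎

In the original units, the critical total atom number is

$$
\boxed{N_{\rm cr}=2n_0(\kappa D)^{1/3}\lambda^{-2/3}\,[1+o(1)].} \tag{24}
$$

The transition occurs when the trap energy $\beta/8$ saved by centering the droplet equals the cost $D$ of the barrier. It is first order, since both the imbalance and the chemical potential jump. For $\sqrt{2\pi}V_0\sigma\ge\kappa$, Eq. (11) gives $D=\frac13$ exactly. The leading term of $N_{\rm cr}$ is then independent of the height and width of the barrier.

The parameters of Ref. [1] are $g=1$, $g_{12}=-0.9$, $V_0=0.3$, and $\sigma=1$. They give $n_0\approx15.82$, $\kappa\approx0.889$, and $w\approx0.846$. Equation (11) confines $D$ to $[0.332,\frac13]$, so $N_{\rm cr}\simeq21.1\,\lambda^{-2/3}$ as $\lambda\to0$.

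Equation (24) also fixes the dependence on the attraction. Both $n_0$ and $\kappa$ increase strictly with $|g_{12}|$. In unscaled lengths,

$$
\kappa D=\inf\int\Big[\tfrac12u'^2+\kappa^2F(u)+V_0e^{-x^2/2\sigma^2}u^2\Big]dx,
$$

which is nondecreasing in $\kappa$. The coefficient of $\lambda^{-2/3}$ therefore increases strictly with the attraction. This agrees with the trend described in Sec. III of Ref. [1], and is opposite to the one stated in its abstract.

### B. Collective excitations

**Theorem 2.**

*(a) For every $\epsilon>0$, every even ground state has $\omega_1<\epsilon$.*

*(b) Consider polarized ground states with $\epsilon\to0$ and $\beta\to\beta_*\in(0,8D]$. For each fixed $j\ge1$,*

$$
M\omega_j\to z_j/2,\qquad z_j\tan z_j=4\beta_*, \tag{25}
$$

*where $z_1<z_2<\dots$ are the positive roots.*

*Proof of (a).* Differentiating Eq. (4) gives $L_+u'=-V'u$. Let $I\subset[0,\infty)$ be a maximal interval of monotonicity of $u$. The function $f=u'\mathbf 1_{I\cup(-I)}$ is odd and belongs to $H^1$, so

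$$
0\le\langle f,L_+f\rangle=-2\int_IV'uu'. \tag{26}
$$

On $x>0$, $V'$ changes sign at most once, from negative to positive. If $u$ had a local minimum at a positive point, one of the two adjacent intervals would have $V'u'\ge0$ and would violate Eq. (26). Hence $u$ decreases beyond its maximum point $x_m\ge0$.

Take $I=[x_m,\infty)$. Since $W'u'\ge0$ on $I$ and does not vanish identically,

$$
2\langle f,L_+f\rangle<-4\epsilon^2\int_Ixuu'=2\epsilon^2\Big(x_mU^2+\int_Iu^2\Big).
$$

Also, $\zeta_f=-U^2$ for $|x|\le x_m$ and $\zeta_f=-u^2$ elsewhere. Thus $\int\zeta_f^2/u^2\ge2(x_mU^2+\int_Iu^2)$, and Eq. (10) proves the claim. ∎

*Proof of (b).*

**Step 1: the profile.** We are in case (P). Asymptotic equality in Eq. (16) gives $u(My)^2\to\mathbf 1_{[0,1]}(y)$ in $L^1$. Since $T\to\frac13$, we have $\int Wu^2\to0$, and the total variation of $\Phi(u)$ tends to $2\Phi(1)$. Any dip in $u$ therefore has depth $o(1)$.

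Let $x_1$ and $x_2$ be the first and last points where $u=\frac14$. Outside $[x_1,x_2]$ we have $u''\ge u/4$, so $p\ge\frac12$ on the left and $p\le-\frac12$ on the right. Inside, $u\ge\frac14-o(1)$. It follows that $x_1/M\to0$ and $x_2/M\to1$. Because $\int Wu^2\to0$, we also have $x_1\to+\infty$.

By Eq. (4), both $u(x_1+t)$ and $u(x_2-t)$ converge locally to the kink $k(t)=(1+3e^{-t})^{-1}$. The absence of dips makes $u$ uniformly close to $1$ away from the edges.

Force balance gives

$$
2\int Wpu^2=\epsilon^2\int xu^2=O(1/M).
$$

The region $x\le x_1$ contributes at least $cu(0)^2$ to the left side. By Eq. (9), $u(x)\le u(0)e^{C|x|}$ for $|x|\le1/\epsilon$. The Gaussian decay of $W$ then bounds the remaining contribution by $o(u(0)^2+1/M)$. Hence $u(0)^2\le C/M$, and

$$
(W+|W'|)u^2\le CM^{-1}e^{-|x|}. \tag{27}
$$

On $[x_1,x_2]$, Eq. (4) now reads $(1-u)''-u(2u-1)(1-u)=O(1/M)$. The comparison principle, applied away from the edges, gives

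$$
|1-u|\le C\big(e^{-(x-x_1)/2}+e^{-(x_2-x)/2}+M^{-1}\big). \tag{28}
$$

The same bound holds for $|u'|$, by the equation.

**Step 2: the edge modes.** Substituting $u''$ from Eq. (4) and $u'^2$ from Eq. (5) gives the exact identity

$$
L_+[u(1-u)]=r:=2H+3(V-\nu)u^2. \tag{29}
$$

By Eqs. (5), (17), and (27), $|r|\le CM^{-1}e^{-\operatorname{dist}(x,[0,x_2])/2}$. For fixed $t$, the same equations give

$$
Mr(x_1+t)\to\beta_*-\tfrac32\beta_*k(t)^2,\qquad Mr(x_2-t)\to0.
$$

Put $d=\sqrt M$. Let $\phi_1$ equal $u(1-u)$ for $x\le x_1+d$, cut off smoothly to zero over the next unit length. Define $\phi_2$ in the same way on $x\ge x_2-d$. Near the respective edges, these functions converge in $L^2$ to $k'=k(1-k)$.

Equations (28) and (29) give $\|L_+\phi_i\|^2\le C(x_1+d)/M^2=o(1/M)$. We have $\int k'=1$, $\int kk'=\frac12$, and $\int k^2k'=\frac13$. Dominated convergence therefore gives

$$
\int u\phi_i\to\tfrac12,\qquad M\langle\phi_1,L_+\phi_1\rangle\to\frac{\beta_*}2,\qquad M\langle\phi_2,L_+\phi_2\rangle\to0. \tag{30}
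$$

Write $f=a_1\phi_1+a_2\phi_2+h$ with $h\perp\phi_1,\phi_2$. Then

$$
A[f]:=2M\langle f,L_+f\rangle=\beta_*a_1^2+2M\langle h,L_+h\rangle+o(1)\big(a_1^2+a_2^2+M\|h\|^2\big). \tag{31}
$$

The kink operator $\frac12[-\partial_x^2+F''(k)]$ is of Pöschl–Teller type. It has the zero mode $k'$, and the rest of its spectrum lies in $[\frac38,\infty)$. Away from the edges, the potential of $L_+$ is $\frac12+o(1)$.

Choose a partition $\sum_{i=0}^2\chi_i^2=1$ with $|\chi_i'|\le C/d$. Take $\chi_i=1$ on the support of $\phi_i$ for $i=1,2$, and $\chi_0=1$ on $[x_1+2d,x_2-2d]$. Then $\chi_ih\perp\phi_i$ for $i=1,2$. The localization formula [16],

$$
\langle h,L_+h\rangle=\sum_i\langle\chi_ih,L_+\chi_ih\rangle-\tfrac12\sum_i\|\chi_i'h\|^2,
$$

together with $V\ge0$, gives

$$
\langle h,L_+h\rangle\ge\big(\tfrac14-o(1)\big)\|h\|^2+\tfrac14\int_{x_1+2d}^{x_2-2d}h^2. \tag{32}
$$

The constraint $f\perp u$ implies $|a_2|\le C(|a_1|+\sqrt M\|h\|)$. Hence a bound on $A[f]$ also bounds $a_1$, $a_2$, and $\sqrt M\|h\|$.

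**Step 3: the limiting eigenproblem.** Put $B[f]=M^{-1}\int\zeta_f^2/u^2$, so that the $(M\omega_j)^2$ are the min–max values of $A/B$.

Suppose that $A[f]$ is bounded. Along a subsequence, $a_1$ converges and $Mh(My)$ has a weak $L^2$ limit $\psi$. For $0<y<1$, $\zeta_f(My)$ then converges boundedly to

$$
\zeta(y)=-\lim a_1-2\int_0^y\psi.
$$

For $x\le x_1$, the bound $p\ge\frac12$ gives

$$
|\zeta_f(x)|/u(x)\le2\int_{-\infty}^xe^{-(x-t)/2}|f(t)|\,dt.
$$

This tail contributes at most $C\|f\|^2/M\to0$ to $B$. The right tail is treated in the same way, using $f\perp u$. Equations (31) and (32) now give

$$
B[f]\to B_0[\zeta]:=\int_0^1\zeta^2,\qquad \liminf A[f]\ge A_0[\zeta]:=\beta_*\zeta(0)^2+\tfrac14\int_0^1\zeta'^2. \tag{33}
$$

Conversely, given a smooth $\zeta$, take $a_1=-\zeta(0)$ and $h=-\chi_0(x)\zeta'(x/M)/(2M)$, and fix $a_2$ by $f\perp u$. This construction is linear in $\zeta$. It gives $A[f]\to A_0[\zeta]$ and $B[f]\to B_0[\zeta]$.

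Apply the construction to the first $j$ eigenfunctions of $A_0/B_0$. It bounds $\limsup(M\omega_j)^2$ by the $j$th limiting eigenvalue. For the opposite inequality, apply Eq. (33) to linear combinations of the first $j$ Bogoliubov modes, chosen $B$-orthonormal. Their limits are $B_0$-orthonormal, so the min–max principle applies.

The limiting problem is

$$
-\tfrac14\zeta''=\Omega^2\zeta,\qquad \zeta'(0)=4\beta_*\zeta(0),\qquad \zeta'(1)=0.
$$

Its solutions are $\zeta=\cos[z(1-y)]$, with $\Omega=z/2$ and $z\tan z=4\beta_*$. ∎

Equation (25) describes sound in a liquid column with one free end and one end held by a spring. The spring constant is set by the force with which the trap presses the droplet against the barrier. The height and width of the barrier drop out. As $\beta_*\to0$, the roots tend to $(j-1)\pi$, which recovers the translation mode and the phonons of the free droplet [6].

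At the transition $\beta_*=8D$, and the two coexisting phases have

$$
\omega_1^{\rm polarized}=\Big[\frac{z_1}{4D^{1/3}}+o(1)\Big]\epsilon^{2/3},\qquad \omega_1^{\rm even}<\epsilon, \tag{34}
$$

where $z_1\tan z_1=32D$. For $D=\frac13$, the coefficient is approximately $0.52$. The lowest frequency thus drops by a factor that diverges at least as $\lambda^{-1/3}$.

## IV. CONCLUSIONS

We have proved that a weakly trapped droplet with a barrier has a single first-order transition from a polarized to an exactly even ground state, above any fixed minimum atom number. Equation (24) gives the critical number, Eq. (25) gives the low-lying density modes of the polarized phase, and Eq. (34) quantifies the spectral discontinuity. The transition reported numerically in Ref. [1] is therefore a true ground-state transition in a weak trap, and it moves to infinite atom number as the trap is removed.

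The results concern the functional (1). Theorem 1 and Eq. (25) are asymptotic in $\lambda$, and we have not given an explicit bound on how weak the trap must be. The higher modes of the even phase and the dependence of the LHY coefficient on the local spin imbalance are not treated here.

## References

[1] H. Kaur and K. Suthar, *Potential-defect-driven collective modes of one-dimensional two-component quantum droplets*, arXiv:2607.29292.

[2] D. S. Petrov, Phys. Rev. Lett. **115**, 155302 (2015).

[3] D. S. Petrov and G. E. Astrakharchik, Phys. Rev. Lett. **117**, 100401 (2016).

[4] C. R. Cabrera *et al.*, Science **359**, 301 (2018).

[5] G. E. Astrakharchik and B. A. Malomed, Phys. Rev. A **98**, 013631 (2018).

[6] M. Tylutki, G. E. Astrakharchik, B. A. Malomed, and D. S. Petrov, Phys. Rev. A **101**, 051601(R) (2020).

[7] A. Debnath, A. Khan, and B. A. Malomed, arXiv:2302.13367.

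[8] F. Bristy, G. A. Bougas, G. C. Katsimiga, and S. I. Mistakidis, arXiv:2506.19132.

[9] P. Wysocki, K. Jachymski, G. E. Astrakharchik, and M. Tylutki, Phys. Rev. A **110**, 033303 (2024).

[10] B. Liu *et al.*, *Symmetry breaking of quantum droplets in a dual-core trap*, arXiv:1901.06693.

[11] W. H. Aschbacher, J. Fröhlich, G. M. Graf, K. Schnee, and M. Troyer, J. Math. Phys. **43**, 3879 (2002).

[12] E. Kirr, P. G. Kevrekidis, and D. E. Pelinovsky, Commun. Math. Phys. **308**, 795 (2011).

[13] L. Modica, Arch. Ration. Mech. Anal. **98**, 123 (1987).

[14] L. Aguirre Salazar, S. Alama, and L. Bronsard, arXiv:2006.00039.

[15] J. Carr and R. L. Pego, Commun. Pure Appl. Math. **42**, 523 (1989).

[16] H. L. Cycon, R. G. Froese, W. Kirsch, and B. Simon, *Schrödinger Operators* (Springer, Berlin, 1987), Theorem 3.2.
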